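\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ptau}{{}^{\mathfrak{p}}\tau}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The Mirror Clemens-Schmid Sequence via Hodge-Riemann]{The Mirror Clemens-Schmid Sequence from the Hodge-Riemann Relations}
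\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doran and Thompson that the mirror Clemens-Schmid sequence is exact on the graded pieces of the perverse Leray filtration. The proof uses neither the Decomposition Theorem nor the Hard Lefschetz Theorem for perverse cohomology groups. Exactness comes from comparing the signs in the classical Hodge-Riemann relations on a variety and on a divisor. Compatibility with the filtration then follows from Artin vanishing and an induction on dimension. The hyperplane section in the theorem need not be general: it is enough that its preimage is smooth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Mirror symmetry is expected to turn degenerations into fibrations, and the logarithm of monodromy into cup product with a class pulled back from the base. Guided by this, Doran and Thompson \cite{DT} found a counterpart to the Clemens-Schmid sequence for a morphism from a smooth projective variety, and showed that it is exact on the graded pieces of the perverse Leray filtration.

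Their proof draws on four substantial results: the degeneration of the perverse Leray spectral sequence, its compatibility with mixed Hodge structures, the description of the filtration by pairs of general flags \cite{dCM10}, and the Hard Lefschetz Theorem for perverse cohomology groups \cite[Theorem 2.1.4]{dCM05}. From these they derive vanishing lemmas for the graded pieces, and then check exactness case by case. The sequence itself, however, involves only a variety, a smooth divisor, and its complement. This suggests a question: \emph{Can the theorem be proved with classical Hodge theory?} We show that it can, without any of these four results.

\subsection{Description of the results}
We prove the following.

\begin{theorem}\label{thm:main}
Let $\pi\colon Y \to B \subset \bP^N$ be a morphism of complex projective varieties, with $Y$ smooth. Let $\Lambda \subset \bP^N$ be a hyperplane whose pull-back $Z$ is a smooth divisor on $Y$, and write $j\colon U \hookrightarrow Y$ for the complement of $Z$. Then
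\begin{equation}\label{eq:mcs}
\to H^k_c(U) \xrightarrow{j_!} H^k(Y) \xrightarrow{[Z]\cup -} H^{k+2}(Y)(1) \xrightarrow{j^*} H^{k+2}(U)(1) \xrightarrow{\partial} H^{k+2}_c(U) \to
\end{equation}
is an exact sequence of mixed Hodge structures. The perverse Leray filtration $P_\bullet$ on each term is a filtration by mixed Hodge substructures, and every map is strict for it. In particular, applying $\Gr^P_l$ gives an exact sequence of mixed Hodge structures for every $l$.
\end{theorem}

The map $\partial$ is defined in Subsection \ref{sec:localization}, in the same way as in \cite[Section 3]{DT}. A general hyperplane satisfies the hypothesis by Bertini's Theorem, so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{DT}.

The proof rests on one statement, in which $\pi$ plays no part: if $i\colon Z \hookrightarrow Y$ is a smooth divisor with nef normal bundle, then
\begin{equation}\label{eq:splitting}
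H^*(Z) = \im(i^*) \oplus \ker(i_!).
\end{equation}
This gives the exactness of \eqref{eq:mcs} at once. Applied to a second hyperplane section, it also drives the induction which proves strictness.

\subsection{Relationship to other work}
The sequence \eqref{eq:mcs}, and its construction from two localization sequences, are due to Doran and Thompson.

The splitting \eqref{eq:splitting} has several precedents. For very ample $Z$ it is the classical decomposition into invariant and vanishing cohomology. For a general member of a base point free linear system, it can also be deduced from Deligne's theorems on invariant cycles and semisimplicity \cite[Sections 4.1 and 4.2]{Del71}. It is equivalent to the equality of the kernels of $i^*$ and $[Z]\cup -$. In degree two, Voisin \cite[Lemme 1.5]{Voi92} proved such an equality for connected submanifolds of any codimension; see also \cite{Ver}. Our direct argument is close in spirit to Saito's proof of the analogous splitting for vanishing cycles, which also compares two polarizations \cite[Lemme 5.2.15]{Sai88}. Its last step is the familiar proof, by passing to a complete intersection, of the mixed Hodge-Riemann relations for rational ample classes; compare \cite{DN06}.

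The idea of studying the perverse filtration by combining Artin vanishing with general hyperplane sections is taken from de Cataldo and Migliorini \cite{dCM05,dCM10}. We need only a single step of it, which we prove in Lemma \ref{lem:artin}. The identification of the perverse Leray filtration on $H^*(Y)$ with the filtration defined by cup product is also theirs \cite[Proposition 5.2.4]{dCM05}. There it is obtained in the course of proving the Decomposition Theorem. We do not assume it, but recover it from \eqref{eq:splitting} in Proposition \ref{prop:comparison}(1).

\subsection{Structure of the paper}
In Section \ref{sec:divisor} we prove \eqref{eq:splitting} and deduce that \eqref{eq:mcs} is exact. Section \ref{sec:perverse} uses the splitting to describe the perverse Leray filtrations on $Y$ and $U$. Theorem \ref{thm:main} is read off from this description in Section \ref{sec:mirrorCS}.

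\subsection{Notation and assumptions}
We keep the following conventions.
\begin{itemize}
\item Cohomology has rational coefficients unless we say otherwise, and $H^*$ is the sum over all degrees.
\item $Y$ is smooth and projective of pure dimension $n$, and $i\colon Z \hookrightarrow Y$ is a smooth divisor with complement $j\colon U \hookrightarrow Y$. Both $Y$ and $Z$ may be disconnected or empty.
\item $L$ denotes the class $[Z]$, its restrictions to subvarieties, and cup product with these. Thus $L = i_!i^*$ on $H^*(Y)$ and $L = i^*i_!$ on $H^*(Z)$.
\item A linear map $f\colon V \to V'$ of filtered spaces is \emph{strict} if $f(P_lV) = f(V) \cap P_lV'$ for all $l$. Equivalently, $f^{-1}(P_lV') = P_lV + \ker(f)$ for all $l$.
\end{itemize}

\section{The cohomology of a smooth divisor}\label{sec:divisor}

\subsection{Classical Hodge theory and localization}\label{sec:localization}
We begin by stating the Hodge theory that we need. Let $X$ be smooth and projective of pure dimension $d$, with an ample class $\eta$, and set $\epsilon_{p,q} := (\sqrt{-1})^{p-q}(-1)^{(p+q)(p+q-1)/2}$. Note that $\epsilon_{p+1,q+1} = -\epsilon_{p,q}$.

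\begin{enumerate}[(H1)]
\item \emph{Hard Lefschetz and Hodge-Riemann} \cite[I, Chapter 6]{Voi}. For $r \geq 0$, the map $\eta^r\colon H^{d-r}(X) \to H^{d+r}(X)$ is bijective. A class $z \in H^{p,q}(X)$ with $p+q = d-r$ is called \emph{primitive} if $\eta^{r+1}z = 0$. If $z$ is primitive and nonzero, then $\epsilon_{p,q}\int_X \eta^r z\bar{z} > 0$.
\item \emph{The Lefschetz Hyperplane Theorem}, in dual form \cite[II, Chapter 1]{Voi}. If $T \subset X$ is a general complete intersection of very ample divisors, then the Gysin map to $H^*(X)$ is injective on $H^k(T)$ for $k > \dim T$.
\item \emph{Weights} \cite[2.3.5 and 3.2.17]{Del71}. Morphisms of mixed Hodge structures are strict for the weight filtration, and $W_kH^k(U) = j^*H^k(Y)$.
\end{enumerate}

We also use the two localization sequences of mixed Hodge structures, and the fact that Poincar\'{e} duality respects mixed Hodge structures \cite[Chapters 5 and 6]{PS}. The sequences are
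\begin{gather*}
\cdots \to H^k_c(U) \xrightarrow{j_!} H^k(Y) \xrightarrow{i^*} H^k(Z) \xrightarrow{\delta} H^{k+1}_c(U) \to \cdots,\\
\cdots \to H^{k+1}(U)(1) \xrightarrow{\res} H^k(Z) \xrightarrow{i_!} H^{k+2}(Y)(1) \xrightarrow{j^*} H^{k+2}(U)(1) \to \cdots.
\end{gather*}
The last map in \eqref{eq:mcs} is $\partial := \delta \circ \res$. All four maps in \eqref{eq:mcs} are therefore morphisms of mixed Hodge structures, and we omit Tate twists from now on.

\subsection{A splitting}
The following is the key step in the proof.

\begin{proposition}\label{prop:splitting}
If the normal bundle of $Z$ is nef, then $H^*(Z) = \im(i^*) \oplus \ker(i_!)$, and both summands are stable under $L$.
\end{proposition}

\begin{proof}
By the projection formula, $i_!$ commutes with $L$, and $\ker(i_!)$ is the orthogonal complement of $\im(i^*)$ for the Poincar\'{e} pairing on $Z$. So it suffices to show that $J := \im(i^*) \cap \ker(i_!)$ is zero. We use complex coefficients and fix a very ample class $\eta$ on $Y$. The space $J$ is the sum of its Hodge components, is stable under $\eta$, and is killed by $L = i^*i_!$.

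Suppose that $J \neq 0$, and choose a nonzero $y = i^*x \in J$ of pure Hodge type and of maximal degree. Then $\eta y = Ly = 0$. By Hard Lefschetz on $Z$, the degree of $y$ is $n-1+r$ for some $r \geq 0$, and $y = \eta^r z$ for a nonzero primitive class $z \in H^{p,q}(Z)$ with $p+q = n-1-r$. Put $\epsilon := \epsilon_{p,q}$ and $w := i_!z \in H^{p+1,q+1}(Y)$.

The Hodge-Riemann relations on $Z$ give
\[0 < \epsilon\int_Z \eta^r z\bar{z} = \epsilon \int_Z (i^*x)\bar{z} = \epsilon\int_Y x\bar{w},\]
so $w \neq 0$. But $\eta^r w = i_!y = 0$. Hence $r \geq 1$, and $w$, which has degree $n-(r-1)$, is primitive. Since $\epsilon_{p+1,q+1} = -\epsilon$, the Hodge-Riemann relations on $Y$ give
\[\epsilon\int_Z \eta^{r-1}Lz\bar{z} = \epsilon\int_Y \eta^{r-1}w\bar{w} < 0.\]
We may therefore fix an integer $s > 0$ so large that
\begin{equation}\label{eq:negative}
\epsilon\int_Z \eta^{r-1}(\eta+sL)z\bar{z} < 0.
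\end{equation}

As $L$ is nef on $Z$, the class $\eta+sL$ is ample on $Z$. So there is a general complete intersection $T \subset Z$ of $r$ very ample divisors whose class is a positive multiple of $\eta^{r-1}(\eta+sL)$. Its dimension is $p+q$. The Gysin map of $T \subset Z$ sends $(\eta z)|_T$ to a multiple of $(\eta+sL)y = 0$, so $(\eta z)|_T = 0$ by (H2). Thus $z|_T$ is primitive, and the Hodge-Riemann relations on $T$ give $\epsilon\int_T z\bar{z} \geq 0$. This contradicts \eqref{eq:negative}.
\end{proof}

\begin{corollary}\label{cor:exact}
If the normal bundle of $Z$ is nef, then $\ker(L) = \ker(i^*)$ in $H^*(Y)$, and the sequence \eqref{eq:mcs} is exact.
\end{corollary}

\begin{proof}
The localization sequences let us write the splitting as $H^*(Z) = \im(i^*) \oplus \ker(i_!)$ and as $H^*(Z) = \im(\res) \oplus \ker(\delta)$. Since $L = i_!i^*$ and $\partial = \delta\circ\res$, these give
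\begin{align*}
\ker(L) &= \ker(i^*) = \im(j_!), & \im(L) &= \im(i_!) = \ker(j^*),\\
\ker(\partial) &= \ker(\res) = \im(j^*), & \im(\partial) &= \im(\delta) = \ker(j_!). \qedhere
\end{align*}
\end{proof}

\section{The perverse Leray filtration}\label{sec:perverse}

We now return to the setting of Theorem \ref{thm:main}. Here $L = \pi^*c_1(\calO(1))$ is nef and does not depend on $\Lambda$. So Section \ref{sec:divisor} applies to every smooth pull-back of a hyperplane.

\subsection{Restriction to a general hyperplane}
For a bounded constructible complex $A$ on a variety $V$, the perverse filtration is
\begin{align*}
P_l\bH^k(V,A) &:= \im\{\bH^k(V,\ptau_{\leq l}A) \to \bH^k(V,A)\}\\
&\phantom{:}= \ker\{\bH^k(V,A) \to \bH^k(V,\ptau_{>l}A)\},
\end{align*}
and likewise with compact supports. Taking $A = R\pi_*\bQ_Y$ on $B$ defines the perverse Leray filtration on $H^*(Y)$. Its restriction to $B - \Lambda$ defines the filtrations on $H^*(U)$ and $H^*_c(U)$. It is convenient to shift the index by the degree.

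\begin{definition}
On each of $H^*(Y)$, $H^*(U)$, and $H^*_c(U)$, let $M_a$ be the graded subspace whose part in degree $k$ is $P_{k+a}$.
\end{definition}

We use three standard topological facts.
\begin{enumerate}[(P1)]
\item \emph{Artin vanishing} \cite[Section 4.1]{BBD}. If $V$ is affine, then $\bH^k(V,\ptau_{\leq l}A) = 0$ for $k > l$, and $\bH^k_c(V,\ptau_{>l}A) = 0$ for $k \leq l$.
\item \emph{Exactness} \cite[Sections 1.4 and 4.1]{BBD}, \cite[Lemma 3.5.4]{dCM05}. Perverse truncation commutes with restriction to an open set, and with direct image under a closed embedding or an affine open embedding. If $A$ is a complex on $\bP^N$ and $\Lambda'$ is a general hyperplane, then $(\ptau_{>l}A)|_{\Lambda'} = \ptau_{>l-1}(A|_{\Lambda'})$.
\item \emph{Duality} \cite[Section 2.1]{BBD}. Verdier duality exchanges $\ptau_{\leq l}$ and $\ptau_{\geq -l}$.
\end{enumerate}

By (P2) we may take $B = \bP^N$, as we have not required $\pi$ to be surjective. Having fixed $\Lambda$, choose a general hyperplane $\Lambda'$ and set
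\[Y' := \pi^{-1}(\Lambda'), \qquad Z' := Z \cap Y', \qquad U' := U \cap Y'.\]
By Bertini's Theorem, $Y'$ is a smooth divisor meeting $Z$ transversally. Hence $\pi|_{Y'}\colon Y' \to \bP^N$ and $\Lambda$ again satisfy the hypotheses of Theorem \ref{thm:main}, in dimension $n-1$. This allows us to argue by induction on $n$, starting from the empty variety.

\begin{lemma}\label{lem:artin}
The filtrations $M_\bullet$ have the following properties.
\begin{enumerate}
\item $M_aH^*(U) = 0$ for $a < 0$, and $M_aH^*_c(U) = H^*_c(U)$ for $a \geq 0$.
\item The annihilator of $M_a$ is $M_{-a-1}$, both for the Poincar\'{e} pairing on $H^*(Y)$ and for the pairing between $H^*(U)$ and $H^*_c(U)$.
\item For $a \geq 0$, the space $M_aH^*(Y)$ is the preimage of $M_{a-1}H^*(Y')$ under restriction, and $M_aH^*(U)$ is the preimage of $M_{a-1}H^*(U')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is (P1) for the affine space $\bP^N - \Lambda$. The Verdier dual of $R\pi_*\bQ_Y$ is $R\pi_*\bQ_Y[2n]$, so by (P3) the annihilator of $P_l$ in degree $k$ is $P_{2n-l-1}$ in degree $2n-k$. This is (2).

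For (3), let $A$ be a complex on $\bP^N$, let $l \geq k$, and put $Q := \ptau_{>l}A$. By (P1) and (P2) we have $\bH^k_c(\bP^N - \Lambda',Q) = 0$, so the restriction
\[\bH^k(\bP^N,Q) \longrightarrow \bH^k(\Lambda',Q|_{\Lambda'}) = \bH^k(\Lambda',\ptau_{>l-1}(A|_{\Lambda'}))\]
is injective. Thus a class in $\bH^k(\bP^N,A)$ lies in $P_l$ exactly when its restriction to $\Lambda'$ lies in $P_{l-1}$.

Apply this to $A = R\pi_*\bQ_Y$ and to $A = R\pi_*Rj_*\bQ_U$. The second complex computes the filtration on $H^*(U)$, by (P2) for the affine embedding $\bP^N - \Lambda \hookrightarrow \bP^N$. By proper base change and the transversality of $Y'$ and $Z$, these two complexes restrict on $\Lambda'$ to the corresponding complexes for $Y'$ and $U'$.
\end{proof}

\subsection{The cup-product filtration}
Let $H$ be a finite-dimensional vector space with a nilpotent endomorphism $L$. Its weight filtration, centred at zero, is
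\begin{equation}\label{eq:K}
K_aH := \sum_{r \geq 0} L^r\ker(L^{a+2r+1}),
\end{equation}
where $\ker(L^s) := 0$ for $s \leq 0$. This construction commutes with direct sums of $\bQ[L]$-modules. On a Jordan block with basis $x, Lx, \ldots, L^dx$, give $L^tx$ the weight $d-2t$; then $K_a$ is spanned by the basis vectors of weight at most $a$. For $H = H^*(Y)$ we follow \cite{DT} in calling $K_\bullet$ the \emph{cup-product filtration}, although we centre it differently. We recall three standard properties.

\begin{lemma}\label{lem:jordan}
For any such $H$, the following hold.
\begin{enumerate}
\item $L(K_aH) = K_{a-2}H \cap LH$ for all $a$, and $K_aH \subset LH$ for $a < 0$.
\item For $a \geq 0$, the space $K_aH$ is the preimage of $K_{a-1}(H/\ker(L))$.
\item If $L$ is self-adjoint for a perfect pairing on $H$, then the annihilator of $K_aH$ is $K_{-a-1}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
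Statement (1) is clear on each Jordan block. On a block, passing to $H/\ker(L)$ deletes the last basis vector, which has weight $-d \leq 0$, and lowers the other weights by one. This gives (2). The basis dual to a Jordan basis is a Jordan basis with each block reversed, so dual vectors have opposite weights. This gives (3).
\end{proof}

\subsection{Comparing the filtrations}
We now combine the two lemmas with the splitting.

\begin{proposition}\label{prop:comparison}
For every $a \in \bZ$ we have
\begin{enumerate}
\item $M_aH^*(Y) = K_aH^*(Y)$,
\item $(j^*)^{-1}(M_aH^*(U)) = K_aH^*(Y) + LH^*(Y)$.
\end{enumerate}
Moreover,
\begin{enumerate}
\setcounter{enumi}{2}
\item $H^*(U) = M_0H^*(U) + \im(j^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) and (2) by induction on $n$. Let $\rho\colon H^*(Y) \to H^*(Y')$ be the restriction. By Proposition \ref{prop:splitting} and Corollary \ref{cor:exact} for the divisor $Y' \subset Y$, the map $\rho$ identifies $H^*(Y)/\ker(L)$ with a direct summand of the $\bQ[L]$-module $H^*(Y')$. So for $a \geq 0$, Lemma \ref{lem:jordan}(2) gives
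\begin{align*}
\rho^{-1}\bigl(K_{a-1}H^*(Y')\bigr) &= K_aH^*(Y),\\
\rho^{-1}\bigl(K_{a-1}H^*(Y') + LH^*(Y')\bigr) &= K_aH^*(Y) + LH^*(Y).
\end{align*}
By the inductive hypothesis and Lemma \ref{lem:artin}(3), the left-hand sides are $M_aH^*(Y)$ and $(j^*)^{-1}(M_aH^*(U))$ respectively. This proves (1) and (2) for $a \geq 0$.

Now let $a < 0$. Then (1) follows by taking annihilators, using Lemmas \ref{lem:artin}(2) and \ref{lem:jordan}(3). Both sides of (2) are equal to $\ker(j^*) = LH^*(Y)$, by Lemmas \ref{lem:artin}(1) and \ref{lem:jordan}(1).

For (3), note that $M_0H^*(U)$ is the kernel of the restriction $\sigma\colon H^*(U) \to H^*(U')$, by Lemma \ref{lem:artin}(1) and (3). Let $u \in H^k(U)$. Its residue lies in $\ker(i_!)$, so is killed by $L = i^*i_!$. By Corollary \ref{cor:exact} for the divisor $Z' \subset Z$, it follows that $\res(u)|_{Z'} = 0$. As $Y'$ is transverse to $Z$, this class is the residue of $\sigma(u)$. Thus $\sigma(u)$ extends to $Y'$, and so lies in $W_kH^k(U')$. By (H3),
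\[\sigma(u) \in \sigma(W_kH^k(U)) = \sigma(j^*H^k(Y)),\]
that is, $u \in \ker(\sigma) + \im(j^*)$.
\end{proof}

\section{The mirror Clemens-Schmid sequence}\label{sec:mirrorCS}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:exact}, \eqref{eq:mcs} is an exact sequence of mixed Hodge structures.

In each degree, $M_a$ is a mixed Hodge substructure. For $H^*(Y)$ this follows from Proposition \ref{prop:comparison}(1) and \eqref{eq:K}. For $H^*(U)$ it follows by induction from Lemma \ref{lem:artin}(1) and (3), and for $H^*_c(U)$ by duality.

It remains to check that the four maps are strict for $P_\bullet$. Since $L$ raises degree by two, its strictness means that $L(M_a) = M_{a-2} \cap \im(L)$. This holds by Proposition \ref{prop:comparison}(1) and Lemma \ref{lem:jordan}(1).

The other three maps preserve degree, so for them we may work with $M_\bullet$. As $LH^*(Y) = \ker(j^*)$, Proposition \ref{prop:comparison}(1) and (2) say that $j^*$ is strict. Taking annihilators, and using Lemma \ref{lem:artin}(2), we see that its transpose $j_!$ is strict too.

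Finally, consider $\partial$. If $a \geq 0$, then $M_aH^*_c(U) = H^*_c(U)$, and $\partial(M_aH^*(U)) = \im(\partial)$ by Proposition \ref{prop:comparison}(3), because $\partial j^* = 0$. If $a < 0$, then $M_aH^*(U) = 0$, and the same statement gives
\[\im(\partial) \cap M_aH^*_c(U) \subset \ker(j_!) \cap M_{-1}H^*_c(U) = \bigl(\im(j^*) + M_0H^*(U)\bigr)^{\perp} = 0.\]
So $\partial$ is strict.

By strictness, applying $P_l$ to \eqref{eq:mcs} gives an exact sequence of mixed Hodge structures for every $l$. Its quotient by the sequence for $P_{l-1}$ is then exact as well.
\end{proof}

\begin{remark}
In \cite[Definition 2.1]{DT} the graded pieces $P_l/P_{l-1}$ are written as $E_2$-terms of the perverse Leray spectral sequence, which is possible because that sequence degenerates. The filtration and its indexing are the same as ours. We have worked with the quotients $P_l/P_{l-1}$ directly, so the degeneration is neither used nor reproved here.
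\end{remark}

\begin{remark}
Some input of the strength of (H1) is to be expected in any proof. If $\pi$ is an embedding, then $U$ is affine and $H^{n-1}_c(U) = 0$. Exactness of \eqref{eq:mcs} then says that $L\colon H^{n-1}(Y) \to H^{n+1}(Y)$ is injective. Together with the Lefschetz Hyperplane Theorem and induction, this implies the classical Hard Lefschetz Theorem.
\end{remark}

\end{document}
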